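\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Fulton-Hansen theorem without fixed points]{A Fulton-Hansen theorem without fixed points}
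\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Fulton-Hansen theorem for actions of connected linear algebraic groups, in which the fixed point required by Koll\'ar and Landesman is replaced by a spanning condition on stabilizers. It gives a sharp bound for the number of components and the index of the fundamental group of a general intersection.
\end{abstract}

\maketitle

Let a connected algebraic group $G$ act on a complex variety $X$, and let $Y_1,Y_2\subset X$ be normal, irreducible, locally closed subvarieties. One would like to know whether $Y_1\cap gY_2$ is connected for general $g\in G$, and whether
$$
\pi_1(Y_1\cap gY_2)\to \pi_1(Y_1)\times \pi_1(Y_2)
$$
is onto. For $(\PGL_{n+1},\p^n)$ both hold as soon as $\dim Y_1+\dim Y_2>n$; this is the Fulton-Hansen theorem \cite{FH79,FL81}. On other projective homogeneous spaces one needs larger dimensions \cite{Fal81,Gol82,Som82} or conditions on cohomology classes \cite{Deb96,Per09}. The case where $X$ is homogeneous, $Y_1$ is open and $Y_2$ is compact is treated in \cite{Kol15}.

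Koll\'ar and Landesman \cite[Theorems 2 and 9]{KL22} consider actions with a dense orbit and a fixed point lying on both $Y_i$. This point gives a section of the family of intersections. They use it to bound the index of the image of $\pi_1$ by the number of components of the generic stabilizer.

Our main result, Theorem~\ref{main.thm}, needs neither a fixed point nor a dense orbit. Any point $z\in Y_1\cap gY_2$ stays in the intersection while $g$ moves in a coset of the stabilizer of $z$, so it gives a section over that coset. We show that it is enough for the tangent spaces of these cosets to span.

\begin{notation}\label{basic.not}
The base field $k$ is algebraically closed. $G$ is a smooth, connected, linear algebraic group of dimension $r\geq 1$, with Lie algebra $\fg$, acting on a variety $X$. We fix an embedding as a closed subgroup $G\subset \PGL_n\subset \p^{n^2-1}$. The degree of a subvariety of $G$ is the degree of its closure; it is invariant under translations.

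Let $Y$ be a normal, irreducible variety and $p=(p_1,p_2):Y\to X\times X$ any morphism. Set
$$
Y_g:=\{y\in Y: p_1(y)=g\,p_2(y)\}.
$$
If $Y=Y_1\times Y_2$ then $Y_g=Y_1\times_X gY_2$. For $y\in Y$, let $G_y$ be the identity component of the reduced stabilizer of $p_1(y)$, and $\fg_y$ its Lie algebra. Let $h$ be the number of connected components of this stabilizer for general $y$.

Over $\C$ we use the topological fundamental group, and over other fields the \'etale one.
\end{notation}

Here is the basic case, in the setting of \cite[Theorem 2]{KL22}.

\begin{thm}\label{intro.thm}
Let $k=\C$ and assume that $X$ has a dense orbit $X^\circ$ with connected stabilizers. Let $Y_1,Y_2\subset X$ be normal, irreducible, locally closed subvarieties. For general $g\in G$, let $\nu$ be the number of connected components of $Y_1\cap gY_2$ that meet $X^\circ$. Let $Z$ be one of them, and let $\iota$ be the index of the image of
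$$
\pi_1(Z)\to \pi_1(Y_1)\times\pi_1(Y_2).
$$
Assume that there are points $z_1,\dots,z_m\in Z$ and subspaces $\fv_j\subset \fg_{z_j}$ of dimension $r_j$ such that $\fg=\fv_1\oplus\cdots\oplus\fv_m$. Then
$$
\nu\cdot\iota\ \leq\ \frac{r!}{r_1!\cdots r_m!}\cdot\frac{\deg G_{z_1}\cdots\deg G_{z_m}}{\deg G}.
$$
\end{thm}

A fixed point is the case $m=1$, where the right hand side is $1$. For every $m\geq 2$ and all $r_1,\dots,r_m\geq 1$, equality can hold with any prescribed value of $\iota$; see Example~\ref{sharp.exmp}. Spanning does not imply surjectivity, even on a Grassmannian (Example~\ref{tangent.exmp}). We also prove the following.

\begin{itemize}
\item If the stabilizers span {\it uniformly}, the bound can be replaced by the order of an explicit quotient of $\pi_1(G)$. This gives surjectivity theorems for toric varieties and for non-compact homogeneous spaces. It also recovers the bounds of \cite{Fal81,Gol82}, which the fixed point method did not reach \cite[Example 23]{KL22}.
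\item For $h=1$ we give a necessary and sufficient condition for the index to stay finite as $Y$ shrinks. On a homogeneous space it is a condition on the stabilizers, and it implies a bound that does not depend on $Y$; see Proposition~\ref{finite.prop} and Theorem~\ref{converse.thm}.
\item The inequality holds in every characteristic for the geometric generic intersection. In positive characteristic, the open set of good translates in \cite{KL22} depends on a finite quotient of $\pi_1$. One open set works for all tame quotients; see Proposition~\ref{tame.prop}.
\end{itemize}

Two points in \cite{KL22} need adjusting. The hypothesis that the fixed point is a limit of points of the intersection in $X^\circ$ must be imposed on general translates, not on $Y_1\cap Y_2$ alone. For disconnected stabilizers, the total number of components cannot be bounded. See Examples~\ref{special.exmp}--\ref{disconn.exmp}, and Corollary~\ref{fixed.cor} for the corrected statement.

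The incidence correspondence that we use is the one in \cite{KL22}. Theorems on the finiteness of the index go back to Nori \cite{Nor83}. The use of chains to control $\pi_1$ is due to Campana \cite{Cam91}, and their use to bound multiplicities to Nadel \cite{Nad91}; see also \cite{HK05,Kol15}. The sharp bound comes from a different source, Cartan's theorem that the fundamental forms at a general point of a variety are closed under differentiation; see \cite[Theorem 3.3]{FH20}.

We first prove the main theorem and its converse. Then we give applications, and finally examples showing the limits of the results.

\subsection*{Proof of the main theorem}{\ }

We use three standard facts over $\C$. A morphism is a topological fiber bundle over a dense Zariski open subset of the target \cite[Corollaire 5.1]{Ver76}. A connected cover of a normal variety stays connected over every dense Zariski open subset \cite[0.7.B]{FL81}. Consequently, a dominant morphism of normal, irreducible varieties has finite index image on $\pi_1$.

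\begin{say}[Families of components]\label{family.say}
Let $I:=\{(g,y):y\in Y_g\}\subset G\times Y$, with its reduced structure. Over a dense open $U\subset G$, the projection factors as $I_U\to \tilde U\to U$, where $\tilde U\to U$ is finite and \'etale, and the geometric fibers of $I_U\to\tilde U$ are connected and nonempty. Let $S$ be a connected component of $\tilde U$ and $J\subset I_U$ its preimage. We get
$$
U\longleftarrow S\longleftarrow J\longrightarrow Y.
$$
If $s\in S$ lies over $g$, then the fiber $Z_s$ of $J\to S$ is a connected component of $Y_g$.

We shrink $U$ whenever convenient. In particular, every irreducible component of $J$ dominates $S$, and if $k=\C$ then $J\to S$ is a topological fiber bundle. We call $\{Z_s\}$ a {\it covering family} if $J\to Y$ is dominant. Set
$$
\nu:=\deg (S/U)\qtq{and}\iota:=\bigl[\pi_1(Y):\operatorname{im}\pi_1(Z_s)\bigr].
$$
Here $s$ is any point of $S(\C)$ if $k=\C$, and the geometric generic point otherwise.

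Suppose that $X$ has a dense orbit $X^\circ$, and set $Y^\circ:=p^{-1}(X^\circ\times X^\circ)$. Then $I\to Y$ is open over $Y^\circ$, so the family is covering if the general $Z_s$ meets $Y^\circ$. If also $h=1$, then the part of $I$ over $Y^\circ$ is irreducible, so $\nu$ counts all the connected components of a general $Y_g$ that meet $Y^\circ$.
\end{say}

\begin{say}[Links]\label{links.say}
The fiber of $I$ over $y\in Y$ is empty or a coset of the stabilizer of $p_1(y)$. Since $J$ is open and closed in $I_U$, the connected components of the reduced fiber $J_y$ have the form $G_yg\cap U$. There are at most $h$ of them for general $y$. The map $J\to S$ embeds them into $S$, and we call their images the {\it links} over $y$.

Thus, if $s$ lies over $g$ and $z\in Z_s$, then there is a link through $s$ that maps isomorphically onto $G_zg\cap U$. We identify $T_sS=T_gG$ with $\fg$ by right translation. The tangent space of this link is then $\fg_z$. Set
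$$
\cD_s:=\sum_{z\in Z_s}\fg_z\subset T_sS.
$$
By Noetherian induction, $Y$ is covered by the images of finitely many varieties, over each of which the $G_y$ form a smooth group scheme with fibers of constant degree. So conditions on the $\fg_z$ and $\deg G_z$ are constructible. They hold for general $s$ if and only if they hold at the geometric generic point. For the same reason, the identity components of the reduced stabilizers of the points of $X$ have bounded degree. Let $\delta$ be the largest such degree.

If $k=\C$, we may assume that the $\cD_s$ form a subbundle $\cD\subset T_S$, and that the subsheaf $\cF$ generated by $\cD$ and its iterated Lie brackets is a subbundle too.
\end{say}

\begin{notation}\label{span.not}
We use the following three conditions on a family $\{Z_s\}$. In the last two, $k=\C$.
\begin{enumerate}
\item The stabilizers {\it span} if $\cD_s=\fg$ for general $s$. They span with {\it type} $(r_j,\delta_j)_{j=1}^m$ if, for general $s$, there are $z_j\in Z_s$ and subspaces $\fv_j\subset\fg_{z_j}$ such that $\fg=\bigoplus_j\fv_j$, $\dim\fv_j=r_j$ and $\deg G_{z_j}\leq\delta_j$.
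\item Fix a norm on $\fg$. The stabilizers {\it span uniformly} if, after shrinking $U$, there is an $\epsilon>0$ with the following property. For every $s\in S$ and $\xi\in\fg^*$, there are $z\in Z_s$ and a unit vector $v\in\fg_z$ such that $|\xi(v)|\geq\epsilon\|\xi\|$.
\item The stabilizers {\it generate} if $\cF=T_S$.
\end{enumerate}
Clearly (2) implies (1), and (1) implies (3).
\end{notation}

The first lemma reduces bounds on $\iota$ to bounds on $\nu$.

\begin{lem}\label{cover.lem}
Let $\{Z_s\}$ be a covering family. Let $Y'\to Y$ be a connected, finite, \'etale cover or, if $k=\C$, any connected topological cover. Assume that $Z_s\to Y$ lifts to $Y'$ for general $s$. Then there is a connected cover $S'\to S$ of the same kind and an open and closed embedding over $J$
$$
J':=J\times_SS'\hookrightarrow J\times_YY',\qtq{and}\deg(Y'/Y)\leq h\cdot\deg(S'/S).
$$
In the \'etale case we may have to shrink $U$, and $J'\to S'$ is a covering family for $Y'\to X\times X$.
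\end{lem}

Proof. In the \'etale case, a lift of the geometric generic $Z_s$ is a connected component of the geometric generic $Y'_g$. Let $J'\to S'$ be the family containing it. It is open and closed in $J\times_YY'$. The map $J'\to J\times_SS'$ is finite and \'etale of degree $1$, hence an isomorphism. Since $Y'$ is irreducible, $J'\to Y'$ is dominant.

In the topological case, $J\to S$ is a fiber bundle with connected fibers, so the lifts of the various $Z_s$ form a covering space of $S$. Let $S'$ be a connected component of it. Two lifts that agree at one point are equal. Hence $J'\to J\times_YY'$ is an injective map of covering spaces, so it is open and closed. Choose a dense open $Y^*\subset Y$ over which $J\to Y$ is a fiber bundle. Over $Y^*$, the image of $J'$ in $Y'$ is open, closed and nonempty, so it is everything.

In both cases $J'_y$ maps onto the discrete set $Y'_y$ for general $y\in Y$, and $J'_y$ has at most $h\cdot\deg(S'/S)$ connected components. \qed

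\begin{lem}\label{forms.lem}
Let $S$ be an irreducible $k$-variety, $K=k(S)$, $\Omega$ an algebraic closure of $K$ and $s\in S(\Omega)$ the generic point. Let $V_1,\dots,V_m\subset S_\Omega$ be irreducible subvarieties that contain $s$ and are smooth there. Assume that $T_sS_\Omega=\bigoplus_jT_sV_j$. Then every finite dimensional $k$-subspace $W\subset K$ satisfies
$$
\dim_kW\leq\prod_j\dim_\Omega\bigl(W_\Omega|_{V_j}\bigr).
$$
\end{lem}

Proof. Choose a separating transcendence basis $x=(x_i)$ of $K$. Every $w\in K$ has a Taylor expansion $w(x+t)\in K[[t]]$ at $s$. Since $S_K$ is integral, this embeds $W_K$ into $K[[t]]$. Let $P\subset K[t]$ be spanned by the lowest degree forms of the nonzero elements of $W_K$. Then $\dim_KP=\dim_kW$.

We claim that $P$ is invariant under translations. This is Cartan's theorem; the following argument works in any characteristic. Let $F=\sum_ia_i(x)w_i(x+t)\in W_K$ have lowest degree form $F_d(t)$. Consider the homomorphism $K[[t]]\to K[[t,u]]$ that sends $a\in K$ to $a(x-u)$ and $t$ to $t+u$. It fixes $x+t$, hence every $w(x+t)$. So it sends $F$ to
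$$
\sum_ia_i(x-u)w_i(x+t),
$$
in which the coefficient of each monomial $u^\alpha$ lies in $W_K$. The lowest degree form of this series in $(t,u)$ is $F_d(t+u)$. Thus the coefficient of $u^\alpha$ in $F_d(t+u)$ lies in $P$, proving the claim.

Now extend scalars to $\Omega$, and let $P_j$ be the restriction of $P_\Omega$ to $T_sV_j$. If the lowest degree form of a function has nonzero restriction to $T_sV_j$, then this restriction is the lowest degree form of the function on $V_j$. So $\dim P_j\leq\dim(W_\Omega|_{V_j})$. By the claim, the restriction of an element of $P_\Omega$ to any translate of $T_sV_j$ lies in $P_j$. As this holds for every $j$, we get $P_\Omega\subset P_1\otimes\cdots\otimes P_m$. \qed

\begin{lem}\label{etale.lem}
If the stabilizers span uniformly, then the normalization $\hat S$ of $G$ in $\C(S)$ is \'etale over $G$.
\end{lem}

Proof. Otherwise, by purity, there is a ramification divisor. Let $s_0$ be a general point of it and $g_0\in G$ its image. There is a polydisc $\Delta$ centered at $g_0$ such that $\Delta\setminus U=(x_1=0)$, and such that the component $\Delta'\ni s_0$ of its preimage is obtained by extracting an $e$th root of $x_1$, with $e\geq2$.

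Let $\xi\in\fg^*$ correspond to $dx_1$ at $g_0$. Choose $s_i\in S\cap\Delta'$ converging to $s_0$, with images $g_i$. Then choose $z_i\in Z_{s_i}$ and unit vectors $v_i\in\fg_{z_i}$ with $|\xi(v_i)|\geq\epsilon\|\xi\|$. We may assume that $v_i\to v$. On a small disc, the functions
$$
f_i(t):=x_1\bigl(\exp(tv_i)g_i\bigr)
$$
converge uniformly to $x_1(\exp(tv)g_0)$, which has a simple zero at $t=0$. Hence, after shrinking the disc, $f_i$ has exactly one zero for $i\gg0$, and it is simple.

The curve $\exp(tv_i)g_i$ lies in $G_{z_i}g_i$. So, away from the zero of $f_i$, a link lifts it to a curve in $S$ through $s_i$. The lift is connected, hence contained in $\Delta'$. Thus $f_i$ has a single valued $e$th root around a simple zero, which is impossible. \qed

\begin{say}[Families of links]\label{linkfam.say}
Let $\bar S$ be the normalization of the closure $\bar G\subset\p^{n^2-1}$ in $k(S)$, and $L$ the pull-back of ${\mathcal O}(1)$. Then $L$ is ample and $(L^r)=\nu\deg G$.

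Let $k=\C$. After shrinking $U$, there are finitely many diagrams
$$
Y\longleftarrow B_i\longleftarrow\bar A_i\longrightarrow\bar S
$$
with the following properties, where $A_i\subset \bar A_i$ is the preimage of $S$.
\begin{enumerate}
\item $B_i$ is smooth and irreducible, and $\bar A_i\to B_i$ is smooth and projective with connected fibers.
\item A nonempty fiber $A_{i,b}$ maps isomorphically onto a link over the image of $b$ in $Y$, and every link arises this way.
\item $A_i\to S$ is smooth and $A_i\neq\emptyset$.
\end{enumerate}
Indeed, take the links over the geometric generic point of a subvariety of $Y$, resolve their closures in $\bar S$, and spread out. Noetherian induction gives (1) and (2). Then generic smoothness gives (3), once we shrink $U$ and discard the empty $A_i$. Note that there are natural maps $A_i\to J$.
\end{say}

\begin{lem}\label{chain.lem}
Let $k=\C$ and $s_0\in S$. There is a smooth, irreducible variety $P$ and a morphism $P\to S$ such that
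\begin{enumerate}
\item every point of the image is joined to $s_0$ by a chain of at most $r$ links,
\item the image has dimension $\rank\cF$, and
\item the topological covers $S'\to S$ of Lemma~\ref{cover.lem} become trivial over $P$.
\end{enumerate}
\end{lem}

Proof. Start with $P=\{s_0\}$. At each step we add one link to the chains and increase the dimension of the closure $E\subset S$ of the image, keeping (3). Every link lies in a leaf of $\cF$, so $\dim E\leq\rank\cF$ throughout.

Assume that $\dim E<\rank\cF$. Then $\cD$ is not tangent to $E$ at its general point, since otherwise $\cF$ would be. So some link meets the image of $P$ and is not contained in $E$. It gives a point of some $P\times_SA_i$. Let $P'$ be the connected component containing this point. It is smooth over $P$, so it dominates $P$. Set
$$
P'':=P'\times_{B_i}A_i.
$$
This is smooth over $P'$ with irreducible fibers, so it is smooth and irreducible. The two factors give maps $\alpha,\beta:P''\to A_i\to J$. We map $P''$ to $S$ using $\beta$. The closure of its image strictly contains $E$.

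The composites of $\alpha$ and $\beta$ with $J\to Y$ agree. So $\alpha^*J'$ and $\beta^*J'$ are open and closed subsets of the same covering space $P''\times_YY'$. They agree over the diagonal section $P'\to P''$, hence everywhere. The first is trivial by (3) for $P$, and the second is the pull-back of $S'$ to $P''$. So we can replace $P$ by $P''$. \qed

\begin{lem}\label{mult.lem}
Let $k=\C$ and $0\neq f\in H^0(\bar S,L^\ell)$. If $s,s'$ lie on one link, then $\mult_{s'}f\geq\mult_sf-\ell\delta$.
\end{lem}

Proof. Write the link as $A_{i,b}$ and pull $f$ back to $\bar A_i$. By (\ref{linkfam.say}.3) this does not change multiplicities. Let $\mu$ be the order of vanishing along $\bar A_{i,b}$. In local coordinates $t$ at $b$, the leading term of $f$ is $\sum_{|\alpha|=\mu}t^\alpha f_\alpha$ with $f_\alpha\in H^0(\bar A_{i,b},L^\ell)$. Pick $f_\alpha\neq0$. Then
$$
\mu\leq\mult_{s'}f\qtq{and}\mult_sf\leq\mu+\mult_sf_\alpha.
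$$
The divisor of $f_\alpha$ pushes forward to a cycle of degree at most $\ell\delta$ in $\p^{n^2-1}$, and $A_{i,b}$ is embedded there. Hence $\mult_sf_\alpha\leq\ell\delta$. \qed

\medskip

We can now put these together.

\begin{thm}\label{main.thm}
Let $G$, $X$ and $Y$ be as in Notation~\ref{basic.not}, and let $\{Z_s\}$ be a covering family.
\begin{enumerate}
\item In any characteristic, if the stabilizers span with type $(r_j,\delta_j)_{j=1}^m$, then
$$
\nu\cdot\iota\leq h\cdot\frac{r!}{r_1!\cdots r_m!}\cdot\frac{\delta_1\cdots\delta_m}{\deg G}.
$$
\item If $k=\C$ and the stabilizers span uniformly, then, for general $s$,
$$
\nu\cdot\iota\leq h\cdot\bigl|\pi_1(G)/\langle\operatorname{im}\pi_1(G_z):z\in Z_s\rangle\bigr|<\infty.
$$
\item If $k=\C$ and the stabilizers generate, then $\nu\cdot\iota\leq h\cdot(r\delta)^r/\deg G$.
\end{enumerate}
\end{thm}

Proof. In each case write the bound as $h\cdot C$. We first show that $\nu\leq C$.

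For (1), let $s$ be the geometric generic point of $S$ and $g$ its image in $G$. Cut $G_{z_j}g$ by a linear space, transversally at $g$, so that the tangent space of the intersection is $\fv_j$. The component through $g$ has dimension $r_j$ and degree at most $\delta_j$. Lift it along the link over $z_j$ through $s$, and let $V_j\subset\bar S_\Omega$ be the closure of the lift. Then $V_j$ is smooth at $s$ with tangent space $\fv_j$, and $(L^{r_j}\cdot V_j)\leq\delta_j$. Lemma~\ref{forms.lem} gives
$$
h^0(\bar S,L^\ell)\leq\prod_jh^0(V_j,L^\ell).
$$
Dividing by $\ell^r$ and letting $\ell\to\infty$, we get $\nu\deg G/r!\leq\prod_j(\delta_j/r_j!)$.

For (2), Lemma~\ref{etale.lem} shows that $\pi_1(\hat S)$ is a subgroup of index $\nu$ in the abelian group $\pi_1(G)$. A link is a section of $\hat S\to G$ over a dense open subset of $G_zg$, so it extends to $G_zg$. Thus $\pi_1(\hat S)$ contains the image of $\pi_1(G_z)$ for every $z\in Z_s$, and $\nu\leq C$. Here $C$ is finite, since some product map $G_{z_1}\times\cdots\times G_{z_m}\to G$ is dominant.

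For (3), fix $s_0\in S$. By Lemmas~\ref{chain.lem} and \ref{mult.lem}, a section of $L^\ell$ whose multiplicity at $s_0$ exceeds $r\ell\delta$ vanishes on a dense set. So $h^0(\bar S,L^\ell)\leq\binom{r\ell\delta+r}{r}$, which gives $\nu\deg G\leq(r\delta)^r$.

Next let $Y'\to Y$ be a connected, finite, \'etale cover to which the general $Z_s$ lifts. The members of the family $J'\to S'$ of Lemma~\ref{cover.lem} map isomorphically onto the $Z_s$, with the same stabilizers. So this family satisfies the same hypothesis, and what we just proved gives $\nu\deg(S'/S)\leq C$. Therefore
$$
\nu\cdot\deg(Y'/Y)\leq h\cdot C.\eqno{(\ref{main.thm}.4)}
$$
A closed subgroup of a profinite group is the intersection of the open subgroups containing it. Thus (\ref{main.thm}.4) completes the proof for the \'etale fundamental group.

If $k=\C$, let $Y'\to Y$ be the topological cover given by the image of $\pi_1(Z_s)$. In all three cases $\cF=T_S$. By Lemma~\ref{chain.lem}, the corresponding cover $S'\to S$ becomes trivial over a variety that dominates $S$, so it is finite. Then $Y'\to Y$ is finite by Lemma~\ref{cover.lem}. It is therefore algebraic, and (\ref{main.thm}.4) applies to it. \qed

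\medskip

Theorem~\ref{intro.thm} is the case $Y=Y_1\times Y_2$ of (\ref{main.thm}.1), by the last part of Paragraph~\ref{family.say}.

In positive characteristic the index can be larger than $\iota$ for general closed points of $S$; see \cite[Example 30]{KL22}. The next result shows that this is due to wild ramification. Call a finite, \'etale cover of $Y$ {\it tame} if its pull-back to every smooth curve is tamely ramified at infinity. Let $\pi_1^t(Y)$ be the corresponding quotient of the \'etale fundamental group. It is the whole group if $Y$ is proper. Alterations are used in a similar way in \cite{Org03}.

\begin{prop}\label{tame.prop}
There is a dense open $S^\circ\subset S$ such that, for every $s\in S^\circ(k)$, the image of the \'etale fundamental group of $Z_s$ in $\pi_1^t(Y)$ has index at most $\iota$.
\end{prop}

Proof. Let $Z$ be the geometric generic fiber of $J\to S$. By \cite[Theorem 4.1]{dJ96} there are proper surjections $Z^0\to Z$ and $Z^1\to Z^0\times_ZZ^0$, where each $Z^i$ is the complement of a simple normal crossing divisor in a smooth, projective, possibly disconnected variety. Spread these out over a smooth, irreducible variety $S_1$ dominating $S$, so that the boundaries are relative normal crossing divisors.

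Let $Y'\to Y$ be any tame Galois cover. Its pull-back to the total space of $Z^i$ is tame along the boundary \cite[Theorem 4.4]{KS10}. By the relative Abhyankar lemma \cite[XIII.2 and XIII.5]{SGA1}, the sets $\pi_0(Z^i_s\times_YY')$ are the geometric fibers of a finite, \'etale $S_1$-scheme. The set $\pi_0(Z_s\times_YY')$ is the coequalizer of
$$
\pi_0(Z^1_s\times_YY')\rightrightarrows\pi_0(Z^0_s\times_YY'),
$$
so its size is constant on $S_1$. This size is the index of the image of $\pi_1(Z_s)$ in the Galois group, and it is at most $\iota$ at the generic point. Since $S_1$ does not depend on $Y'$, any dense open subset of its image works. \qed

\subsection*{When the index is finite}{\ }

Now let $k=\C$ and $h=1$, and let $\{Z_s\}$ be a covering family. A {\it first integral} is a nonconstant rational function on $Y$ that is constant, where defined, on the general $Z_s$. It is {\it regular} if it is defined at every point of the general $Z_s$.

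For arbitrary actions, a criterion for finiteness follows from the existence of Shafarevich maps \cite[Theorem 3.6]{Kol95}, which says the following. Given a quotient $\pi_1(Y)\to\Gamma$, there is a dominant rational map $\phi:Y\dashrightarrow Q$ with irreducible general fibers, such that a closed, irreducible subvariety through a very general point is contracted if and only if the fundamental group of its normalization has finite image in $\Gamma$.

\begin{prop}\label{finite.prop}
The following are equivalent.
\begin{enumerate}
\item For every open $Y^*\subset Y$ containing the general $Z_s$, the image of $\pi_1(Z_s)\to\pi_1(Y^*)$ has finite index for general $s$.
\item There is no regular first integral.
\end{enumerate}
\end{prop}

Proof. Given a regular first integral, let $Y^*$ be the set where it is a unit. It defines a nonzero homomorphism $\pi_1(Y^*)\to\pi_1(\C^*)=\Z$ that kills $\pi_1(Z_s)$. So (1) implies (2).

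Assume that (1) fails, and replace $Y$ by $Y^*$. Since $h=1$, the map $\pi_1(J)\to\pi_1(Y)$ is onto. So the image of $\pi_1(Z_s)$ is a normal subgroup, with infinite quotient $\Gamma$. Take $\phi$ as above with $Q$ projective; then $\dim Q>0$. Let $\tilde Y\to Y$ be a resolution on which $\phi$ is a morphism. Let $Q^\circ\subset Q$ be a dense open set over which $\tilde Y$ is smooth and a fiber bundle.

For very general $s$, the set $Z_s$ contains a very general point $y\in Y$. The preimage $\tilde Z\subset\tilde Y$ of $Z_s$ is connected. If $\phi$ does not contract it, then there is an irreducible curve $C\subset\tilde Z$ whose image is a curve through $\phi(y)$. Let $D$ be the normalization of $\overline{\phi(C)}\cap Q^\circ$, and $W:=\tilde Y\times_QD$. The fiber of $W\to D$ gives a normal subgroup of $\pi_1(W)$ with finite image in $\Gamma$. The normalization of $C$ gives a subgroup with trivial image in $\Gamma$. Together they generate a subgroup of finite index, so $\pi_1(W)$ has finite image in $\Gamma$. But the image of $W$ in $Y$ contains $y$ and is not contracted, a contradiction.

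Thus $\tilde Z$ is contracted. By Zariski's main theorem, $\phi$ is defined along $Z_s$ and contracts it. This condition is constructible, so it holds for general $s$. Composing $\phi$ with a nonconstant function on $Q$ gives a regular first integral. \qed

\medskip

In this generality the index is not bounded in terms of $(G,X)$; see Example~\ref{unbounded.exmp}. On homogeneous spaces it is, since (\ref{main.thm}.3) has a converse.

\begin{thm}\label{converse.thm}
Let $X=G/H$ with $H$ connected. The following are equivalent.
\begin{enumerate}
\item For every dense open $Y^*\subset Y$, the image of $\pi_1(Z_s\cap Y^*)\to\pi_1(Y^*)$ has finite index for general $s$.
\item There is no first integral.
\item The stabilizers generate.
\item For every $Y^*$, the index in (1) is at most $(r\delta)^r/(\nu\deg G)$.
\end{enumerate}
\end{thm}

Proof. Here $I\to Y$ is smooth with connected fibers. So $I$ is normal and irreducible, and the general $Z_s$ is irreducible. Thus replacing $Y$ by $Y^*$ changes neither $S$ nor $\cD$, and (3) implies (4) by Theorem~\ref{main.thm}. Clearly (4) implies (1), and (1) implies (2) as in Proposition~\ref{finite.prop}.

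Assume that $\cF\neq T_S$. By Lemma~\ref{chain.lem}, every leaf of $\cF$ contains an irreducible constructible set of dimension $\rank\cF$. The closure of this set is invariant under $\cF$, so it contains the leaf. Thus all the leaves are algebraic. Such a foliation is the relative tangent sheaf of a rational map \cite[Lemma 3.2]{AD13}. Hence some nonconstant rational function on $S$ is constant on the leaves, and so on the links. The general fiber of $J\to Y$ is one link, so this function descends to a first integral on $Y$. Therefore (2) implies (3). \qed

\subsection*{Fulton-Hansen-type theorems}{\ }

We start with the fixed point case. A faithful action with a fixed point forces $G$ to be linear \cite[Notation 1]{KL22}, so we lose nothing by assuming this.

\begin{cor}[Fixed points]\label{fixed.cor}
Assume that $X$ has a dense orbit $X^\circ$ and a fixed point $x_0$, and that $p(z_0)=(x_0,x_0)$. Assume that, for general $g$, the connected component of $Y_g$ through $z_0$ meets $Y^\circ$. Then $\iota\leq h$ for the family of these components. The assumption holds if $X$ is smooth at $x_0$ and, for one $g\in G$,
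$$
\dim_{z_0}(Y_g\setminus Y^\circ)<\dim Y-\dim X.
$$
\end{cor}

Proof. Use (\ref{main.thm}.1) with $m=1$. The displayed inequality is an open condition on $g$, by semicontinuity along $G\times\{z_0\}$. If $X$ is smooth at $x_0$, then $\dim_{z_0}Y_g\geq\dim Y-\dim X$ for every $g$. This gives the last claim. \qed

\begin{cor}[Toric varieties]\label{toric.cor}
Let $X$ be a complex toric variety with torus $G$ and cocharacter lattice $N$. Let $Z$ be a connected component of a general $Y_g$ that meets $Y^\circ$. Let $N_Z\subset N$ be generated by the lattice points of the cones whose orbits meet $p_1(Z)$. Then $\nu\cdot\iota\leq[N:N_Z]$.

In particular, if $N_Z=N$, then no other connected component of $Y_g$ meets $Y^\circ$, and $\pi_1(Z)\to\pi_1(Y)$ is onto.
\end{cor}

Proof. If $[N:N_Z]<\infty$ then the stabilizers span. They span uniformly since there are only finitely many of them. Now use (\ref{main.thm}.2). \qed

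\medskip

Next let $X=G/H$ be a complex homogeneous space of positive dimension, not necessarily compact. Let $\Sigma$ be the closure, in a Grassmannian of $\fg$, of the set of Lie algebras of stabilizers. For $\xi\in\fg^*$, let $\Sigma_\xi\subset\Sigma$ consist of the subspaces on which $\xi$ vanishes. Set
$$
c(X):=\min_{\xi\neq0}\codim(\Sigma_\xi,\Sigma).
$$

\begin{cor}[Homogeneous spaces]\label{homog.cor}
Assume that $X$ is simply connected, $p:Y\to X\times X$ is quasi-finite and $\dim Y>2\dim X-c(X)$. Then, for general $g$, the set $Y_g$ is nonempty and irreducible, and $\pi_1(Y_g)\to\pi_1(Y)$ is onto.
\end{cor}

Proof. Since $X$ is simply connected, $H$ is connected and $\pi_1(H)\to\pi_1(G)$ is onto. Set $d:=\dim\Sigma-c(X)+1$, so that $\dim\Sigma_\xi<d$ for every $\xi\neq0$. An irreducible component $Z$ of any $Y_g$ has dimension at least $\dim Y-\dim X$, and $p_1|_Z$ is quasi-finite. The nonempty fibers of $X\to\Sigma$ have dimension $\dim X-\dim\Sigma$. So the closure $\Theta(Z)\subset\Sigma$ of $\{\fg_z:z\in Z\}$ has dimension at least $d$.

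Suppose that $I\to G$ is not dominant. At a general point $g$ of the image there is a nonzero conormal vector $\xi$. The image contains $G_zg$ for every $z\in Y_g$, so $\Theta(Z)\subset\Sigma_\xi$. This is impossible. Hence the general $Y_g$ is nonempty. As in Theorem~\ref{converse.thm}, its connected components are irreducible and form one covering family.

Suppose that the stabilizers do not span uniformly. Then there are $s_i\in S$ and unit covectors $\xi_i\to\xi$ such that $\xi_i$ has norm at most $1/i$ on every member of $\Theta(Z_{s_i})$. In the Pl\"ucker embedding, choose a linear space $\Lambda$ of codimension $d$ that is disjoint from $\Sigma_\xi$. It meets every $\Theta(Z_{s_i})$, and a limit of such intersection points lies in $\Lambda\cap\Sigma_\xi$, a contradiction. So (\ref{main.thm}.2) gives $\nu=\iota=1$. \qed

\medskip

For $X=G/P$ with $G$ semisimple, $\Sigma=X$ and $c(X)$ is the coampleness computed in \cite{Gol82}. So we get the bound of \cite{Fal81,Gol82}, with no properness assumption on $Y$.

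\subsection*{Other applications}{\ }

From now on $k=\C$.

\begin{exmp}[Affine quadrics]\label{quadric.exmp}
Let $q$ be a nondegenerate quadratic form on $V=\C^{n+1}$, with $n\geq2$. Let $X=(q=1)$ and $G=\SO(V)$. Under $\fg^*=\wedge^2V$, the annihilator of the stabilizer of $x$ is $x\wedge V$. So $\Sigma$ is parametrized bijectively by $\p^n$, and $\Sigma_\xi=\{[x]:x\wedge\xi=0\}$ is empty or a line. Thus $c(X)=n-1$, and Corollary~\ref{homog.cor} applies whenever $\dim Y\geq n+2$.

The condition $\dim Y\geq n+1$ is not enough. For $n=3$ we have $X\cong\SL_2$. If $Y_1=Y_2$ is a Borel subgroup, then the general intersection is isomorphic to $\C^*$, while $\pi_1(Y_1\times Y_2)=\Z^2$.
\end{exmp}

\begin{exmp}[Grassmannians]\label{grass.exmp}
Let $X$ be a Grassmannian of subspaces of $\C^n$, $G=\PGL_n$, and $Z$ a component of a general $Y_g$. The following holds even if $Z$ is a curve.

\medskip
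{\it Claim \ref{grass.exmp}.1.} Assume that the subspaces $p_1(z)$, for $z\in Z$, have no common nonzero vector, or lie in no common hyperplane. Then $\nu\cdot\iota\leq(n^2-1)^{\dim X}$.
\medskip

Proof. Under the trace pairing, a traceless matrix $\xi$ annihilates the stabilizer of $W\subset\C^n$ if and only if $\operatorname{im}\xi\subset W\subset\ker\xi$. So the stabilizers span. The closures of $G$ and of the stabilizers are linear spaces. Now apply (\ref{main.thm}.1) with $r_1=r-\dim X$. \qed
\end{exmp}

\begin{exmp}[Vector bundles]\label{bundle.exmp}
This application uses an action without a dense orbit. Let $E$ be a globally generated vector bundle of rank $e\geq1$ on a normal, irreducible, projective variety $Y$. Assume that the zero set of a general section has $\nu\geq1$ connected components. Let $Z$ be one of them and $\iota$ the index of the image of $\pi_1(Z)$ in $\pi_1(Y)$.

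\medskip
{\it Claim \ref{bundle.exmp}.1.} If $H^0(Z,E^*|_Z)=0$, then $\nu\cdot\iota\leq(e+1)!$.
\medskip

Proof. Set $V:=H^0(Y,E)$ and $K_z:=\ker(V\to E_z)$. The general zero set is normal, so $Z$ is irreducible. By assumption, the $K_z$ with $z\in Z$ span $V$. So the closure of the union of the $\p(K_z)$ is an irreducible, nondegenerate subvariety of $\p(V)$ of codimension at most $e-1$. Its general linear sections of positive dimension are irreducible and nondegenerate. Hence a general subspace $\Lambda\subset V$ of dimension $e+1$ is spanned by the $K_z\cap\Lambda$.

Choose $v\in V$ and $\Lambda$ general. Let $G=\Lambda$ act on the total space of $E$ by translations, and let $p=(0,v)$. Then $Y_\lambda$ is the zero set of $v+\lambda$. For general $\lambda$, each of its components meets the open set where $\Lambda$ generates $E$. Over this set $I$ is irreducible, so the components form one covering family. The stabilizers are linear subspaces of $\Lambda$, so $h$ and all the degrees equal $1$. Now use (\ref{main.thm}.1). \qed
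\end{exmp}

\subsection*{Counterexamples}{\ }

\begin{exmp}[Equality in Theorem~\ref{intro.thm}]\label{sharp.exmp}
Fix $e\geq1$ and $m\geq2$. Divide the coordinates of $\A^r$ into blocks of sizes $r_1,\dots,r_m\geq1$. Let $\tilde X\subset\A^r$ consist of the points whose zero coordinates all lie in one block. Its complement has codimension $2$, so it is simply connected. The scalars $\mu_e$ act freely on it. Set $X=\tilde X/\mu_e$, $G=\gm^r/\mu_e$ and $Y_1=Y_2=X$. Then $Z=X$, $\nu=1$ and $\iota=e$.

The coordinate subtorus $T_j\subset G$ of the $j$th block is a group $G_{z_j}$, and $\fg$ is the direct sum of the Lie algebras of the $T_j$. Embed $G$ by its characters in the cube $[0,b]^r$, where $b$ is a large multiple of $e$. Then
$$
\deg G=r!\,b^r/e\qtq{and}\deg T_j=r_j!\,b^{r_j}.
$$
So the bound equals $e$.
\end{exmp}

\begin{exmp}[Spanning without surjectivity]\label{tangent.exmp}
Let $X$ be the Grassmannian of lines in $\p^3$ and $(q=0)$ a smooth quadric surface. Let $Y_1$ consist of the lines on which $q$ has rank exactly $1$, and $Y_2$ of the lines through a point. Both are smooth and irreducible. The general intersection $Z\cong\p^1$ is the set of rulings of a tangent cone. These are not coplanar, so the stabilizers span by Example~\ref{grass.exmp}.

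The lines on the quadric threefold $(w^2=q)$ that are not contained in $(w=0)$ form a connected, \'etale double cover of $Y_1$. Since $Z$ is simply connected, $\iota\geq2$. So uniformity cannot be dropped from (\ref{main.thm}.2).
\end{exmp}

\begin{exmp}[Finite but unbounded index]\label{unbounded.exmp}
Let $G$ be the group of maps $(a,b)\mapsto(\alpha a,\alpha b+\beta)$ of $X=\A^2$. It has a dense orbit with trivial stabilizers. Fix $e\geq2$. On $Y'=\{(c,u,t)\in\A^3:c\neq0\}$ set
$$
p_1=(u,\,c^e)\qtq{and}p_2=\Bigl(t^e,\ \frac{(ct)^e-(ct-u)^e}{u}\Bigr).
$$
These maps are invariant under the free $\mu_e$-action $(c,u,t)\mapsto(\zeta c,u,\zeta^{-1}t)$. Set $Y=Y'/\mu_e$. For general $g=(\alpha,\beta)$, the set $Y'_g$ is the disjoint union of the $e$ curves
$$
(u=\alpha t^e,\ c=\gamma+\alpha t^{e-1}),\qtq{where}\gamma^e=\beta.
$$
They are permuted transitively by $\mu_e$. So $Y_g$ is irreducible and $\iota\geq e$.

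A first integral is a function of $\alpha$ and $\gamma$. The curves pass through $(\gamma,0,0)$, so a regular one depends only on $\gamma=c-u/t$. But no nonconstant function of $c-u/t$ is defined at $(\gamma,0,0)$. Hence the conditions of Proposition~\ref{finite.prop} hold, while $(G,X)$ does not depend on $e$.
\end{exmp}

\begin{exmp}[One translate is not enough]\label{special.exmp}
Let $\gm^3$ act on $\A^3_{xyz}$. Set $u:=1+x(x-z)$ and
$$
Y_1=(y=xu,\ u\neq0),\qquad Y_2=(y=x).
$$
Then $Y_1\cap Y_2$ is the union of the $z$-axis and the line $(x=y=z)$. The latter has the expected dimension, contains the fixed point and meets the dense orbit. So the hypotheses of \cite[Theorems 2 and 9]{KL22} hold as stated.

A general translate of $Y_2$ is $(y=cx)$. It meets $Y_1$ in the disjoint union of the $z$-axis and the curve $(u=c)$. The unit $u$ is nonconstant on $Y_1$ and constant on both components. So both have infinite index in $\pi_1(Y_1)$.
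\end{exmp}

\begin{exmp}[Disconnected stabilizers]\label{disconn.exmp}
Let $X$ be the space of unordered pairs of distinct points of $\p^3$. Let $G\subset\PGL_4$ fix two distinct points $a$ and $b$. Then $\{a,b\}$ is a fixed point, and there is a dense orbit with $h=2$. Let $\ell$ be a line through $a$ that misses $b$. Let $B$ be a smooth surface of degree $e$ through $b$ that misses $a$. Let $Y_1\subset\ell\times\p^3$ and $Y_2\subset\p^3\times B$ be the complements of the diagonal, with their natural maps to $X$.

Then $Y_1\times_XgY_2$ is the complement of the diagonal in
$$
(\ell\times gB)\ \sqcup\ \bigl((\ell\cap gB)\times\p^3\bigr).
$$
For general $g$ it has $e+1$ connected components. All have the expected dimension and meet the dense orbit, and the first contains $(a,b)$. So the bound of \cite[Theorem 9(3)]{KL22} fails for $e\geq2$. This is why $\nu$ counts only the components in one family.
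\end{exmp}

\end{document}
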